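\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Calc}{\mathsf{Calc}}
\newcommand{\CMOD}{\mathsf{CMOD}}
\newcommand{\cone}{\mathsf{C}}
\newcommand{\oc}{{!}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sk}{sk}

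\title{Undecidability for Calculus Categories and the Rules of Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equational theory of partial differentiation is decidable. We show that this fails once integration is added, however one chooses finitely many further axioms: every consistent finite extension of the usual equational rules for derivatives and definite integrals is undecidable. The failure already occurs among true change of variables identities for triple integrals of a single function.

We also show that equality of structural maps is undecidable for calculus categories with a monoidal coalgebra modality, negatives and biproducts. Thus these categories have no effective coherence theorem, and a linear logic which captures their equations has no computable normal forms.

The proof encodes Diophantine equations in polynomial cycles on families of affine surfaces. An invariant built from the weight filtration of mixed Hodge modules then turns any derivation of the resulting identity into a solution of the Diophantine equation.
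\end{abstract}

\section{Introduction}

Calculations with derivatives and integrals rest on a short list of equations: linearity, the product and chain rules, differentiation under the integral sign, and
\begin{equation*}
\int_0^1 \frac{\partial f(t)}{\partial t}\,dt=f(1)-f(0). \tag{\sf FTC}
\end{equation*}
One would like to tell mechanically whether an equation follows from this list and, failing that, to improve the list until one can. This paper shows that both are impossible.

The differential $\lambda$-calculus \cite{ER} and differential categories \cite{BCS06} give differentiation a syntax and a semantics. Blute, Ehrhard and Tasson \cite{BET} singled out the syntax of integration as the next fundamental question, and asked for an integral linear logic. The semantic side has since been supplied. Ehrhard \cite{Ehr} introduced antiderivatives, Cockett and Lemay \cite{CL} axiomatized the two fundamental theorems as \emph{calculus categories}, and Lemay \cite{Lem} showed that convenient vector spaces are an example.

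On the syntactic side, the closest result is that of Plotkin \cite{Plo}. He formalized partial differentiation in equational logic with function variables and proved the theory complete and, with rational constants, decidable. Xu and Hu \cite{XH} gave a normalizing $\lambda$-calculus with integrals, but it leaves equality at base types to an external interpreter. Let $\Calc$ be Plotkin's theory together with the rules of integration listed above (see Section \ref{rules}).

\begin{maintheorem}\label{A}
Every consistent extension of $\Calc$ by finitely many equations is undecidable.

More precisely, let $H_1,H_2,\dots$ effectively list the polynomials, in any number of unknowns, with coefficients in $\mathbb{Z}[T]$. There is a computable sequence of equations $E_i$ of the form
\[
\sum_P c_P\int_{[0,1]^3} f(P(x,t))\,\det\frac{\partial P}{\partial t}\,dt=0
\qquad (c_P\in\Q,\ P\in\Q[x,t]^3),
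\]
each true for every smooth $f$ and all real values of the parameters $x$, such that:
\begin{enumerate}[(i)]
\item if $H_i$ has a zero in $\Q[T]$, then $\Calc$ proves $E_i$;
\item for each consistent finite extension $\Sigma$ of $\Calc$ and all sufficiently large $i$, if $\Sigma$ proves $E_i$, then $H_i$ has a zero in $\Q[T]$.
\end{enumerate}
\end{maintheorem}

The first sentence follows from (i), (ii) and Denef's theorem \cite{Den} that solvability in $\Q[T]$ of such equations is undecidable. Theorem \ref{A} differs in kind from Richardson's theorem \cite{Ric}, which concerns the truth of identities involving $\exp$, $\sin$ and the absolute value. Here there are no special functions, and every $E_i$ is true.

Call a calculus category \emph{monoidal} if it has a monoidal coalgebra modality, negatives and finite biproducts. A \emph{structural map} is one built from this structure alone.

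\begin{maintheorem}\label{B}
No algorithm decides whether two structural maps are equal in all monoidal calculus categories. The same holds for those which are closed and have antiderivatives.
\end{maintheorem}

Section \ref{modules} reduces derivability to a linear question about formal integrals modulo Stokes' formula. This presentation of integrals is modelled on the formal periods of Kontsevich and Zagier \cite{KZ} and of Ayoub \cite{Ayo}. Section \ref{weights} constructs an invariant which respects all true equations of a given size. It uses an idea from Deligne's work \cite{Del}: the part of lowest weight in cohomology is combinatorial. Section \ref{cycles} encodes Diophantine equations, and Section \ref{cats} passes to categories.

\subsection{Conventions and Polynomial Chains}

Throughout, $R=\Q[x_1,\dots,x_a]$ is a polynomial ring and $\Bbbk$ is its fraction field. All integration variables range over $[0,1]$.

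An \textbf{$n$-cube} in $\A^N$ over $R$ is a tuple $P\in R[t_1,\dots,t_n]^N$. Its \textbf{faces} are obtained by setting some of the $t_i$ to $0$ or $1$. Its \textbf{image} is the closure of the image of $P:\A^n_\Bbbk\to\A^N_\Bbbk$, and its \textbf{rank} is the dimension of its image. An $N$-cube in $\A^N$ is \textbf{thin} if $\Jac P=\det(\partial P/\partial t)$ is zero.

An \textbf{$n$-chain} is a $\Q$-linear combination of $n$-cubes, modulo cubes which are independent of some $t_i$. Boundary and cone are given by
\[
\partial P=\sum_i(-1)^{i-1}\bigl(P|_{t_i=1}-P|_{t_i=0}\bigr),\qquad
(\cone P)(t_1,\dots,t_{n+1})=t_1P(t_2,\dots,t_{n+1}),
\]
so that $\partial\cone c=c-\cone\partial c$ in positive dimensions. If $Z\subset\A^N$ is defined by equations over $R$, then $H_*(Z)$ denotes the homology of the complex of cubes which satisfy these equations. It is essential that cubes have coefficients in $R$, and not merely in $\Bbbk$.

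An $n$-chain $c$ is \textbf{null} if $\int_c\omega=0$ for all polynomial $n$-forms $\omega$. By Weierstrass approximation, the same then holds for continuous forms at all real values of $x$. A real or complex point is \textbf{generic} if its coordinates are algebraically independent over $\Q$.

\section{The Rules of Calculus and Calculus Modules}\label{modules}

\subsection{The Rules of Calculus}\label{rules}

Expressions are built from rational constants $r$, variables $x$ and function variables $f$ of all arities:
\[
e::= r\mid x\mid e+e\mid e\,e\mid f(e,\dots,e)\mid \frac{\partial e}{\partial x}\Big|_{x=e}\mid \int e\,dx .
\]
As in \cite{Plo,FH}, derivations use the rules of equality, congruence (also under binders), and substitution for both kinds of variable. An equation is \textbf{true} if it holds for all smooth real functions and all real values of the variables.

\begin{definition}
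The theory $\Calc$ consists of the axioms of commutative rings, the addition and multiplication tables of $\Q$, Plotkin's four axioms for differentiation ($\partial_x(x+y)=1$, $\partial_x(yx)=y$, the binary chain rule, and $\partial_x\partial_yf=\partial_y\partial_xf$), and:
\begin{description}
\item[{[I.1]}] Linearity: $\int(xf(t)+g(t))\,dt=x\int f(t)\,dt+\int g(t)\,dt$;
\item[{[I.2]}] Interchange: $\partial_x\int f(x,t)\,dt=\int\partial_xf(x,t)\,dt$;
\item[{[I.3]}] Fundamental Theorem: $\int\partial_tf(t)\,dt=f(1)-f(0)$.
\end{description}
An extension is \textbf{consistent} if it does not prove $0=1$.
\end{definition}

\begin{lemma}\label{sound}
Every equation of a consistent extension of $\Calc$ is true.
\end{lemma}
\begin{proof}
We follow the argument for equational completeness in \cite{Plo}. The value of an expression is continuous in its variables and in its functions, for the topology of $C^\infty$ convergence on compact sets. So a false equation fails for some rational polynomials at a rational point. After substituting these, $\Calc$ evaluates the two sides to distinct rationals.
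\end{proof}

\subsection{Calculus Modules}

\begin{definition}
A \textbf{calculus module} $X$ assigns to each polynomial ring $R$ an $R$-module $X(R)$, functorially in $\Q$-algebra maps, which we write as substitutions. It has $R$-linear maps $\partial_s:X(R[s])\to X(R[s])$ and $\int ds:X(R[s])\to X(R)$, natural in $R$ and in the name of $s$, such that:
\begin{description}
\item[{[M.1]}] Leibniz Rule: $\partial_s(pm)=(\partial_sp)m+p\,\partial_sm$;
\item[{[M.2]}] Chain Rule: $\partial_s(m(q_1,\dots,q_n))=\sum_i(\partial_sq_i)(\partial_im)(q_1,\dots,q_n)$;
\item[{[M.3]}] Interchange: $\partial_s$ commutes with $\partial_r$ and with $\int dr$ for $r\neq s$;
\item[{[M.4]}] Fundamental Theorem: $\int\partial_sm\,ds=m(1)-m(0)$.
\end{description}
\end{definition}

One example is $X(R)=R$. Another consists of the expressions with free variables among those of $R$, modulo $\Calc$; see \cite[Lemmas 1 and 2]{Plo} for \textbf{[M.1]} and \textbf{[M.2]}.

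\begin{lemma}\label{basic}
In a calculus module:
\begin{enumerate}[(i)]
\item $\partial_s$ is surjective;
\item multiplication by $s$ is injective, and $m(s)-m(0)=s\int m'(sr)\,dr$;
\item integrations commute, and $\int pm\,ds=(\int p\,ds)\,m$ for $p\in R[s]$ and $m\in X(R)$.
\end{enumerate}
Moreover, every natural family of $R$-linear maps between calculus modules preserves $\partial$ and $\int$.
\end{lemma}
\begin{proof}
Applying \textbf{[M.4]} in the variable $r$ to $r\,m(sr)$ gives
\[
m(s)=\int\bigl(m(sr)+sr\,m'(sr)\bigr)dr=\partial_s\Bigl(s\int m(sr)\,dr\Bigr).
\]
This proves (i). It also proves injectivity in (ii), since the integrand is the derivative of $sm$ evaluated at $sr$. The formula in (ii) is \textbf{[M.4]} for $m(sr)$. For (iii), write $m(s,r)=\partial_s\bar m$. Both iterated integrals then equal $\int(\bar m(1,r)-\bar m(0,r))\,dr$. For the second claim, take a polynomial antiderivative of $p$. Finally, (ii) and (iii) show that $\partial_sm$ is the value at $h=0$ of the unique quotient $(m(s+h)-m(s))/h$, while (i) and \textbf{[M.4]} determine $\int$ from $\partial$.
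\end{proof}

\subsection{Formal Integrals}

A \textbf{symbol} in $\A^N$ over $R$ is a finite formal sum $\sigma=\sum_PQ_P[P]$, where $P$ ranges over cubes and $Q_P\in R[t_1,\dots,t_{\dim P},\lambda_1,\dots,\lambda_N]$. For a calculus module $X$, symbols act on $m\in X(R[y_1,\dots,y_N])$ by
\[
\langle q\lambda^\alpha[P],m\rangle=\int q\cdot(\partial_y^\alpha m)(P)\,dt\ \in X(R)\qquad(q\in R[t]).
\]
A symbol is \textbf{null} if $\langle\sigma,g\rangle=0$ for every polynomial $g$. On the summand of $P$, put $\nabla_s=\partial_s+\sum_k\lambda_k\,\partial_sP_k$ for any variable $s$.

\begin{definition}
The module of \textbf{formal integrals} $M(R)=M^N(R)$ consists of the symbols modulo the Stokes relations
\[
(\nabla_{t_i}Q)[P]=(Q[P])|_{t_i=1}-(Q[P])|_{t_i=0}.
\]
Substitution acts on both $Q$ and $P$, the operator $\partial_s$ acts by $\nabla_s$, and $\int ds$ makes $s$ the first variable of a cube of one more dimension.
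\end{definition}

\begin{proposition}\label{free}
$M$ is the free calculus module on the $0$-cube $[y]\in M(\Q[y_1,\dots,y_N])$. The morphism which sends $[y]$ to $m$ is $\sigma\mapsto\langle\sigma,m\rangle$.
\end{proposition}
\begin{proof}
The operators $\nabla$ commute and obey the Leibniz and chain rules. So the operations preserve the relations and satisfy \textbf{[M.1]}--\textbf{[M.3]}, while \textbf{[M.4]} is the Stokes relation for $i=1$. The map $\langle-,m\rangle$ respects the relations by \textbf{[M.4]} and Lemma \ref{basic}(iii), and it preserves the operations. It is unique because $\sigma=\langle\sigma,[y]\rangle$.
\end{proof}

For an $N$-chain $c=\sum c_PP$ in $\A^N$, put $[c]=\sum c_P(\Jac P)[P]$, and let $E_c$ be the equation $\langle[c],f\rangle=0$. Thus $E_c$ is true exactly when $c$ is null.

\begin{lemma}\label{easy}
If $c$ is a combination of boundaries and thin cubes, then $[c]=0$ in $M(R)$ and $\Calc$ proves $E_c$.
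\end{lemma}
\begin{proof}
For an $(N+1)$-cube $G$, the form $dG_1\wedge\dots\wedge dG_N$ is killed by $\nabla=d+\sum_k\lambda_k\,dG_k\wedge$. Summing the Stokes relations of its coefficients gives $[\partial G]=0$. Thin cubes contribute zero. Now apply Proposition \ref{free} to the module of expressions.
\end{proof}

\subsection{Equations of Bounded Size}

The \textbf{size} of an equation is its number of occurrences of function variables and integral signs. The axioms of a finite extension of $\Calc$ have bounded size, since the tables have size $0$.

\begin{definition}
A symbol is \textbf{$B$-small} if it has at most $B$ cubes, each of dimension at most $B$. Let $I_B(R)\subset M(R)$ be spanned by the elements $\int\sigma\,ds_1\cdots ds_k$, where $k\geq0$ is arbitrary and $\sigma$ is a $B$-small null symbol over $R[s_1,\dots,s_k]$.
\end{definition}

Substitution, multiplication by polynomials and differentiation preserve $B$-small null symbols. Hence $M/I_B$ is a calculus module.

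\begin{proposition}\label{linear}
If $E_c$ is derivable from true equations of size at most $B$, then $[c]\in I_B(R)$.
\end{proposition}
\begin{proof}
Put $X=M/I_B$. We build a model whose functions of the variables of $R$ are the pairs $(p,m)\in R\times X(R)$, thought of as infinitesimal perturbations of polynomials. Composition is
\[
(p,m)\circ(q_j,n_j)_j=\Bigl(p(q),\ m(q)+\sum_j(\partial_jp)(q)\,n_j\Bigr).
\]
It is associative by the chain rule for polynomials, and the $(x_j,0)$ are projections. Interpret constants, addition and multiplication by the corresponding pairs $(p,0)$. Let $\partial_s$ and $\int ds$ act componentwise. They commute with composition in the other variables by \textbf{[M.1]}, \textbf{[M.2]} and Lemma \ref{basic}(iii). We thus have an abstract clone with binding operations, and derivations are sound in such a structure \cite{FH}. An equation holds in it if it holds whenever the function variables $f_i$ are assigned pairs $(p_i,m_i)$, which may depend on extra parameters.

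Fix such an assignment, and let $R$ contain the parameters and the free variables. The value of an expression $e$ has the form
\[
\Bigl(p_e,\ \sum_i\langle\sigma_{e,i},m_i\rangle\Bigr),
\]
where $p_e$ is its ordinary value at the $p_i$, and the symbol $\sigma_{e,i}$ depends only on the $p$'s. This follows by induction on $e$. An application of $f_i$ creates one $0$-cube, given by the polynomial values of its arguments. All other steps add existing symbols, multiply them by polynomials, substitute in them, differentiate them or integrate them. So $\sigma_{e,i}$ has at most one cube for each occurrence of $f_i$, of dimension at most the number of integral signs. The same induction shows that $\langle\sigma_{e,i},g\rangle$ is the coefficient of $\epsilon$ in the ordinary value of $e$ when $p_i$ is replaced by $p_i+\epsilon g$.

Hence, if $e=e'$ is true and of size at most $B$, each $\sigma=\sigma_{e,i}-\sigma_{e',i}$ is null and $B$-small. We claim that $\langle\sigma,m_i\rangle=0$ in $X$. The element $m_i$ is a sum of elements $\int\mu\,ds$, where $\mu=Q[\Phi]$ and $\Phi$ is a $0$-cube depending on a tuple $s$. We have $\langle\sigma,\int\mu\,ds\rangle=\int\langle\sigma,\mu\rangle\,ds$. The symbol $\langle\sigma,\mu\rangle$ is $B$-small, as its cubes are the composites of $\Phi$ with those of $\sigma$. It is null, as it sends $g$ to $\langle\sigma,\langle\mu,g\rangle\rangle=0$. This proves the claim.

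So the model satisfies all true equations of size at most $B$, and therefore $E_c$. Assigning $(0,[y])$ to $f$ gives $[c]=0$ in $X(R)$.
\end{proof}

\section{An Invariant of Formal Integrals}\label{weights}

A derivation of $E_c$ may pass through integrals of any dimension and with any polynomial weights. The following theorem says that it nevertheless leaves a relation between $N$-chains.

\begin{theorem}\label{invariant}
Let $c$ be an $N$-chain in $\A^N$ with $[c]\in I_B(R)$. Then $c$ is a linear combination of thin cubes, boundaries, and null chains with at most $B3^B$ cubes.
\end{theorem}

For the rest of the section, fix a linear map $D$ from $N$-chains to $\Q$ which kills these three kinds of chain. It suffices to construct a $\Q$-linear map $\Lambda:M(R)\to\C$ with $\Lambda([c])=D(c)$ for all $c$ and $\Lambda(I_B(R))=0$. Put $w=a+N$ and $\F=\Q(x,y)$. Fix a generic point $b\in\C^{w}$, which embeds $\F$ in $\C$.

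\subsection{Mixed Hodge Modules}

We use the following facts about algebraic mixed Hodge modules on complex affine spaces. See \cite[Theorem 0.1 and \S4]{Sai} and \cite[Chapter 14]{PS}.
\begin{description}
\item[{[H.1]}] They form an abelian category with an exact faithful functor to holonomic $\cD$-modules. The steps $W_k$ of the weight filtration are exact functors. The $\cD$-module underlying $\mathrm{Gr}^W\cM$ is semisimple (using \cite{Del87}).
\item[{[H.2]}] External products and derived direct images of $\cD$-modules lift to them. If $\cM$ has weights $\geq k$, then $H^i\Phi_*\cM$ has weights $\geq k+i$. For maps of affine spaces, $\Phi_\flat=H^0\Phi_*$ is right exact and respects composition.
\item[{[H.3]}] For modules which are vector bundles near $b$, the fibre at $b$ is an exact functor to mixed Hodge structures. We index its weights by those of the module. Deligne's splitting \cite[\S1.2]{Del} gives a natural projection $\mathrm{pr}$ of the complex fibre onto its subspace $W_w$.
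\item[{[H.4]}] $\Hom_\cD(\mathcal S,\cM)$ carries a mixed Hodge structure, and morphisms $V\otimes\mathcal S\to\cM$ correspond to morphisms $V\to\Hom_\cD(\mathcal S,\cM)$ of graded-polarizable mixed Hodge structures. This structure is $H^0$ of the direct image of the internal Hom to a point (see also \cite[\S3.3]{AK}), and the correspondence is the adjunction.
\end{description}
The modules whose fibres we take are subquotients of holonomic $\cD$-modules defined over $\Q$. They are therefore vector bundles near $b$. We suppress complexification from the notation.

For an $n$-cube $P$, in an affine space of any dimension, define $M_P$ like $M(R)$, but with one summand for each of the $3^n$ faces of $P$ and only their Stokes relations. It is a $\cD$-module in the variables $(x,y)$. On the summand of a face $F$, the operator $\partial_{x_i}$ acts by $\nabla_{x_i}$, the coordinate $y_k$ acts by $F_k+\partial/\partial\lambda_k$, and $\partial_{y_k}$ acts by $-\lambda_k$. In particular $\langle y_k\sigma,g\rangle=\langle\sigma,y_kg\rangle$. A polynomial vanishing on the image of $P$ lowers the $\lambda$-degree, and so acts locally nilpotently. Let $\sk_kM_P$ be the submodule spanned by the faces of dimension at most $k$.

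\begin{lemma}\label{hodge}
$M_P$ underlies a mixed Hodge module with $W_{a+k}M_P\subset\sk_kM_P$. The face maps $M_F\to M_P$ are complex multiples of morphisms of mixed Hodge modules, and $\Phi_\flat M_P=M_{\Phi\circ P}$ for polynomial maps $\Phi$ over $R$.
\end{lemma}
\begin{proof}
The symbols on a single cube form the usual transfer module relative to $\A^a$; see \cite[\S\S1.3, 1.5]{HTT}. So $\Phi_\flat$ carries the presentation of $M_P$ to that of $M_{\Phi\circ P}$. In particular $M_P=P_\flat\mathcal Y$, where $\mathcal Y$ is the module of the identity $n$-cube.

From its presentation, $\mathcal Y=\cO_{\A^a}\boxtimes\mathcal X^{\boxtimes n}$, where $\mathcal X$ has generators $\chi,\delta_0,\delta_1$ and relations
\[
y\delta_0=0,\qquad (y-1)\delta_1=0,\qquad \partial_y\chi=\delta_0-\delta_1 .
\]
This is an extension of $\cO$ by the two point modules, and it has no nonzero map to either of them. Let $j$ be the inclusion of $\A^1\setminus\{0,1\}$. The adjunction map $j_!\cO\to\mathcal X$ is then surjective, and it is bijective because both sides have length three. So $\mathcal X$ underlies $j_!\Q^H[1]$, in which the point modules have weight $0$ and $\cO$ has weight $1$.

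It follows that $W_{a+k}\mathcal Y=\sk_k\mathcal Y$, and that $\mathrm{Gr}^W_{a+k}\mathcal Y$ is the sum of the constant modules on the $k$-faces. The face inclusions are multiples of morphisms, since a point module has only scalar endomorphisms. Now apply $P_\flat$. By \textbf{[H.2]}, the quotient $M_P/\sk_kM_P=P_\flat(\mathcal Y/W_{a+k}\mathcal Y)$ has weights $>a+k$.
\end{proof}

\subsection{Construction of the Invariant}

Write $-\otimes\F$ for the tensor product over $\Q[x,y]$, and $V_P=(M_P\otimes\F)\otimes_\F\C$ for the fibre at $b$. Both vanish when $P$ has rank less than $N$. For $h$ algebraic over $\F$, let $\tr h\in\F$ be the average of its conjugates. This is $\F$-linear in $h$. For an $N$-cube $F$ which is not thin, $L_F=\Q(x,t)$ is a finite extension of $\F$ through $y=F(x,t)$.

\begin{lemma}\label{trace}
For such an $F$, the map $h\mapsto h(\Jac F)[F]$ is an isomorphism $L_F\to M_F\otimes\F$. Define $\tau$ on $M_F\otimes\F$ by $\tau(h)=D(F)\tr h$. Then for each $(N+1)$-cube $G$, the map $\tau$ vanishes on the kernel of
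\[
\bigoplus_{F\text{ an $N$-face of }G}M_F\otimes\F\longrightarrow M_G\otimes\F .
\]
\end{lemma}
\begin{proof}
Let $P$ have rank $N$, and let $\Omega^\bullet$ be the polynomial forms in $dt$. Filter $(\Omega^\bullet[\lambda]\otimes\F,\nabla)$ by $\lambda$-degree. The leading part of $\nabla$ is $\sum_k\lambda_k\,dP_k\wedge$. By generic smoothness, $dP_1,\dots,dP_N$ are locally part of a basis of $\Omega^1\otimes\F$. So the leading part is a Koszul differential. Its cohomology lies in $\lambda$-degree zero and consists of the multiples of $dP=dP_1\wedge\dots\wedge dP_N$. By induction on the $\lambda$-degree, every $\nabla$-closed $N$-form is cohomologous to exactly one form $h\,dP$ with $h$ free of $\lambda$.

For $P=F$ this proves the first claim, as the proper faces vanish after tensoring with $\F$. For the second, we may assume that $G$ has rank $N$. By the presentation of $M_G$, the kernel consists of the families $(\pm\eta|_F)_F$ with $\nabla\eta=0$, where the signs are those of $\partial G$. Exact forms restrict to zero in $M_F\otimes\F$, so we may take $\eta=h\,dG$. Then $dh\wedge dG=0$, so $h$ is algebraic over $\F$. Its restriction to each face which is not thin has the same minimal polynomial. The value of $\tau$ is therefore $D(\partial G)\tr h=0$.
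\end{proof}

\begin{lemma}\label{descend}
For every cube $P$ in $\A^N$, the space $W_wV_P$ is the image of $\bigoplus_FV_F$, summed over the $N$-faces of $P$. The $\C$-linear extension of $\tau$ descends to it.
\end{lemma}
\begin{proof}
Each nonzero $V_F$ is pure of weight $w$, since $F$ is finite and \'etale over a neighbourhood of $b$. With Lemma \ref{hodge}, this gives the first claim.

We now work with fibres at $b$. The fibre of $P_\flat W_w\mathcal Y$ is $\bigoplus_FV_F$, and the kernel of its map to $V_P$ is the image of $H^{-1}P_*(\mathcal Y/W_w\mathcal Y)$. Since $W_w$ is exact, this kernel is already the image of the part of weight $\leq w$. By \textbf{[H.2]}, the module $H^{-1}P_*(\mathcal Y/W_{w+1}\mathcal Y)$ has weights $\geq w+1$. So the kernel is the image of $H^{-1}P_*\mathrm{Gr}^W_{w+1}\mathcal Y$, which is a direct sum over the $(N+1)$-faces $G$. By naturality of the connecting map, the summand of $G$ contributes the kernel considered in Lemma \ref{trace}.
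\end{proof}

Define $\Lambda_P=\tau\circ\mathrm{pr}$ on $V_P$. Naturality of $\mathrm{pr}$ and Lemma \ref{hodge} show that $\Lambda_P$ restricts to $\Lambda_F$ on every face $F$. Each Stokes relation holds in some $M_P$. Hence the $\Lambda_P$ define a map $\Lambda:M(R)\to\C$, and $\Lambda([c])=D(c)$.

\subsection{Null Symbols}

Two lemmas are needed to show that $\Lambda$ kills $I_B(R)$. The first says that truth is compatible with weights.

\begin{lemma}\label{nullhodge}
Let $\cM=\bigoplus_jM_{P_j}$ for finitely many cubes in the same affine space. After rescaling the identification of each summand with a mixed Hodge module, the null elements form a mixed Hodge submodule $\cN$.
\end{lemma}

Such a rescaling changes neither $W$ nor $\mathrm{pr}$.

\begin{proof}
Let $\pi$ be the projection to $\A^a$. Since $H^1(\A^1,\{0,1\})=\Q(0)$, each $\pi_\flat M_{P_j}$ is the constant Hodge module $\cO$. The map $\sigma\mapsto\langle\sigma,1\rangle$ is a nonzero scalar on each of these. After rescaling, it is thus a morphism $\mathsf i:\pi_\flat\cM\to\cO$. As $\langle\sigma,g\rangle=\langle g\sigma,1\rangle$, the module $\cN$ is the largest $\cD$-submodule of $\cM$ killed by $\mathsf i$.

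Divide $\cM$ by the largest mixed Hodge submodule contained in $\cN$. By right exactness, $\mathsf i$ descends to the quotient, and we must show that now $\cN=0$. Put $\mathcal S=\mathrm{Gr}^W\cM$ and $H=\Hom_\cD(\mathcal S,\cM)$. By \textbf{[H.4]}, evaluation $H\otimes\mathcal S\to\cM$ is a morphism. Apply $\pi_\flat$, compose with $\mathsf i$, and use \textbf{[H.4]} again. We obtain a morphism of mixed Hodge structures
\[
H\longrightarrow\Hom_\cD(\pi_\flat\mathcal S,\cO),
\]
whose kernel is $H_0=\Hom_\cD(\mathcal S,\cN)$. The image of $H_0\otimes\mathcal S$ is a mixed Hodge submodule contained in $\cN$, so $H_0=0$. By \textbf{[H.1]}, every simple submodule of $\cN$ would be a quotient of $\mathcal S$. Hence $\cN=0$.
\end{proof}

\begin{lemma}\label{density}
Suppose that $\sum_Fh_F(\Jac F)[F]$ is null, where $F$ ranges over at most $B3^B$ cubes of dimension and rank $N$, and $h_F\in R[t]$. Then $\sum_FD(F)\tr h_F=0$.
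\end{lemma}
\begin{proof}
Take a generic real point $(x,y)$, and use it to embed $\F$ in $\mathbb R$. The point $y$ is a regular value of each $F(x,-)$ and is not a value of any proper face. The symbol defines the zero measure, so its density at $y$ vanishes:
\[
\sum_F\ \sum_{t\in[0,1]^N,\ F(x,t)=y}\operatorname{sign}(\Jac F(x,t))\,h_F(x,t)=0 .
\]
Each $t$ in this sum defines an $\F$-embedding of $L_F$ in $\mathbb R$. Applying $\tr$ gives $\sum_Fn_F\tr h_F=0$, where $n_F$ is the signed number of preimages of $y$ in $[0,1]^N$.

Write $\tr h_F=\sum_\nu c_{F\nu}\beta_\nu$, with $c_{F\nu}\in\Q$ and with $\beta_\nu\in\F$ linearly independent over $\Q$. Then $\sum_Fc_{F\nu}n_F=0$ at every generic real point, hence almost everywhere. So each chain $c_\nu=\sum_Fc_{F\nu}F$ is null, and $\sum_FD(F)\tr h_F=\sum_\nu D(c_\nu)\beta_\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariant}]
Let $\sigma=\sum_jQ_j[P_j]$ be a $B$-small null symbol over $R[s_1,\dots,s_k]$. We must show that $\Lambda(\int\sigma\,ds)=0$. Regard $P_j$ as a cube over $R$ in the variables $(s,t)$, and lift it to the cube $\tilde P_j=(s,P_j)$ in $\A^{k+N}$. Let $\varpi$ be the projection to $\A^N$, and let
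\[
\phi:\cM=\bigoplus_jM_{\tilde P_j}\longrightarrow\varpi_\flat\cM=\bigoplus_jM_{P_j}
\]
be the quotient map, which sets the first $k$ of the $\lambda$'s to zero. The element $\tilde\sigma=\sum_jQ_j[\tilde P_j]$ lies in the null submodule $\cN$, because $\sigma$ is null for each value of $s$. Its image $\phi(\tilde\sigma)$ represents $\int\sigma\,ds$.

By Lemma \ref{nullhodge}, $\phi(\cN)$ is a mixed Hodge submodule. So $\mathrm{pr}$ carries the class of $\phi(\tilde\sigma)$ into the fibre of $W_w\phi(\cN)$. By \textbf{[H.2]}, the module $\varpi_\flat(\cN/W_w\cN)$ has weights $>w$. Together with Lemma \ref{hodge}, this gives
\[
W_w\phi(\cN)\subset\phi(W_w\cN)\subset\phi(\cN\cap\sk_N\cM).
\]
The submodule $\cN\cap\sk_N\cM$ is defined over $\Q$. It therefore suffices to show that $\tau\circ\phi$ vanishes on the null submodule $\cN'$ of $\bigoplus_FM_F$, with rational coefficients, where $F$ ranges over the faces of the $\tilde P_j$ of dimension at most $N$.

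The $\F[s]$-module $M_F\otimes\F$ is zero unless $\varpi\circ F$ has rank $N$. In that case it is supported at one closed point of $\A^k_\F$, namely the generic point of the image of $F$. So $\cN'\otimes\F$ is a torsion module, and it is the sum of its parts supported at single points. The image of $F$ determines the face of the $s$-cube over which $F$ lies, because $s$ is among the coordinates of $\tilde P_j$. Each of these parts therefore involves at most $B3^B$ faces, however large $k$ is.

Take an element of one part. By Lemma \ref{trace}, after multiplication by a nonzero polynomial in $(x,y)$, its image under $\phi$ is a null symbol of the form treated in Lemma \ref{density}. Hence $\tau\circ\phi$ vanishes on it.
\end{proof}

\section{Cycles and Diophantine Equations}\label{cycles}

We now take $N=3$, and apply Theorem \ref{invariant} to the cone on a $2$-cycle which lies in a surface.

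\subsection{Chains on Curves and Surfaces}

\begin{lemma}\label{parts}
The boundary of a null chain is null. In a null $p$-chain, the cubes of rank $p$ with a given image form a null chain.
\end{lemma}
\begin{proof}
The first claim is Stokes' theorem. For the second, cubes of lower rank contribute nothing to integrals. Choose $g\in R[y]$ which vanishes on the other images of dimension $p$, but not on the given one. At a generic real $x$, integrate $g^2\omega/(g^2+\epsilon)$ and let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{curves}
Let $Z\subset\A^3$ be defined over $R$.
\begin{enumerate}[(i)]
\item A $2$-cycle in $Z$ whose cubes have rank $\leq1$ is a boundary in $Z$.
\item A null $1$-chain in $Z$ with at most $k$ cubes is the boundary of a chain in $Z$ with at most $k$ cubes, all of rank $\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Constant cubes of positive dimension are zero as chains, and a nonconstant face of a cube of rank one has the same image as the cube. Using Lemma \ref{parts} for (ii), we may therefore assume that all cubes have as image the same curve $Y\subset Z$. The normalization of $\Bbbk[Y]$ is a Dedekind subalgebra of a polynomial ring over $\Bbbk$. By Zaks' theorem \cite{Zak}, it is a polynomial ring in one variable. So there is a birational map $\nu:\A^1_\Bbbk\to Y$, and each of our cubes is $\nu(u)$ for a unique $u\in\Bbbk[t]$.

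Call $u\in\Bbbk[t]$ admissible if $\nu(u)\in R[t]^3$. For an admissible constant $\alpha$, write $\nu(\alpha+u)=\sum_l\nu_lu^l$ and put
\[
J_\alpha=\{\gamma\in\Bbbk\mid\nu_l\gamma^l\in R^3\text{ for all }l\}.
\]
This is a lower bound on the valuation of $\gamma$ at each prime element of $R$. So $J_\alpha$ is an $R$-module, and all elements of $\alpha+J_\alpha[t]$ are admissible.

Conversely, let $u$ be admissible and nonconstant, with $u(0)=\alpha$. Write $u=\alpha+\gamma u_0$ with $u_0\in R[t]$ primitive. Since $u_0(0)=0$, the reduction of $u_0$ at each prime element is nonconstant, and so has linearly independent powers. The Gauss valuation of $\sum_l\nu_l\gamma^lu_0^l$ is thus the least valuation of the $\nu_l\gamma^l$. Hence $\gamma\in J_\alpha$.

If $\beta\in\alpha+J_\alpha$, applying this to $\beta+\gamma t$ gives $J_\alpha\subset J_\beta$, and equality follows by symmetry. So the cosets $\alpha+J_\alpha$ partition the admissible constants, and the complex of admissible cubes is the direct sum of the complexes of these cosets. In each of them, a cycle of positive dimension bounds its cone with vertex $\alpha$, which has no more cubes than the cycle. Applying $\nu$ proves (i).

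For (ii), it remains to see that the lifted chain $\sum c_iu_i$ is a cycle. For any polynomial $p$, the form $dp(u)$ equals $\omega/g^2$ on $Y$ for some polynomial form $\omega$ and some polynomial $g$. Integrating $\omega/(g^2+\epsilon)$ as before gives $\sum c_i\bigl(p(u_i(1))-p(u_i(0))\bigr)=0$. Since $p$ is arbitrary, the boundary vanishes.
\end{proof}

\begin{proposition}\label{surface}
Let $Z\subset\A^3$ be a surface defined over $R$ and irreducible over $\Bbbk$, and let $z$ be a $2$-cycle in $Z$. If $[\cone z]\in I_B(R)$, then $z$ is homologous in $Z$ to a sum of cycles with at most $30B3^B$ cubes each.
\end{proposition}
\begin{proof}
Put $k=B3^B$. Apply Theorem \ref{invariant} to $\cone z$ and take boundaries. This gives $z=\partial c_0+\sum_{i\geq1}\partial c_i$, where $c_0$ consists of thin cubes and the other $c_i$ are null chains with at most $k$ cubes. Let $c'$ be the part of $c_0$ with image $Z$, and let $z_i$ be the part of $\partial c_i$ with image $Z$. A thin cube which has a face with image $Z$ has image $Z$ itself. So $z-\partial c'-\sum z_i$ consists of cubes of rank $\leq1$ in $Z$.

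By Lemma \ref{parts}, $z_i$ is null with at most $6k$ cubes, and $\partial z_i$ is null with at most $24k$ cubes. By Lemma \ref{curves}(ii), $\partial z_i=\partial z_i'$ for a chain $z_i'$ in $Z$ with at most $24k$ cubes, all of rank $\leq1$. By Lemma \ref{curves}(i), the cycle $z-\partial c'-\sum(z_i-z_i')$ is a boundary in $Z$.
\end{proof}

\subsection{A Universal Family of Surfaces}

Over $\Bbbk$, the surfaces that we use are just planes. Over $R$, their cubes can imitate those of any affine variety.

\begin{proposition}\label{universal}
Let $V$ be given by finitely many equations over $\Q[T]$. One can compute a polynomial ring $R$, a surface $Z\subset\A^3$ over $R$ which over $\Bbbk$ is the graph of a polynomial on $\A^2$, and chain maps $\iota$ from $V$ to $Z$ and $\rho$ from $Z$ to $V$ with $\rho\circ\iota=\mathrm{id}$.
\end{proposition}
\begin{proof}
Every construction below commutes with substitution in the cube variables $t$, and so defines a chain map.

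Introduce unknowns for the intermediate steps in evaluating the equations, and express products by squares. This replaces the system by an equivalent one in which each equation is a sum of one-variable polynomials of degree at most two. Next double the number of unknowns, to $n$ say, by giving each unknown $v$ a partner $v'$. Put $e=n+1$ and add the equations $v^e-v'^e=0$. The old system is a retract of the new one, by putting $v'=v$ and by forgetting $v'$. Write the new system as $\sum_{j=1}^n\varphi_{kj}(v_j)=0$ for $k=1,\dots,m$.

Put $A=\Q[T,\theta_1,\dots,\theta_m]$ and $\varphi_j=\sum_k\theta_k\varphi_{kj}$, a polynomial of degree exactly $e$ over $A$. A solution of the system in $\Q[T][t]$ solves the single equation
\begin{equation}\label{single}
\varphi_1(v_1)+\dots+\varphi_n(v_n)=0 .
\end{equation}
Conversely, putting $\theta=0$ in a solution of \eqref{single} in $A[t]$ gives a solution of the system, as one sees by differentiating in $\theta_k$ at $\theta=0$. It remains to treat \eqref{single}.

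Let $R=A[\xi,\eta]$ and $q=\prod_{j=1}^n(\eta-j\xi)$. Put $q_j=q/(\eta-j\xi)$ and $\kappa_j=\prod_{i\neq j}(j-i)$. On the line $\eta=j\xi$ we have $q_j=\kappa_j\xi^{n-1}$, and $q_i=0$ for $i\neq j$. Define $Z$ by
\begin{equation}\label{Z}
q\,y_3+\xi^{(n-1)e+1}y_2=\sum_jq_j\,\xi^{(n-1)e}\,\varphi_j(y_1/\xi^{n-1}).
\end{equation}
The right side is a polynomial over $R$, and over $\Bbbk$ we can solve for $y_3$. A pair $y_1,y_2\in R[t]$ extends to a cube in $Z$, necessarily uniquely, if and only if
\begin{equation}\label{lines}
y_2(\xi,j\xi)=\kappa_j\,\xi^{n-2}\,\varphi_j\bigl(y_1(\xi,j\xi)/\xi^{n-1}\bigr)\qquad(j=1,\dots,n).
\end{equation}

Given a solution $v$ of \eqref{single}, define $\iota(v)$ by
\[
y_1=\sum_jv_jq_j/\kappa_j,\qquad y_2=\xi^{-1}\sum_j\varphi_j(v_j)\,q_j .
\]
The second sum vanishes at $\xi=0$ by \eqref{single}. So $y_2$ is a polynomial, and \eqref{lines} holds.

Conversely, assume \eqref{lines}. If $y_1(\xi,j\xi)/\xi^{n-1}$ had a pole at $\xi=0$, its image under $\varphi_j$ would have a pole of order at least $e>n-2$, which \eqref{lines} forbids. Let $v_j\in A[t]$ be its value at $\xi=0$. The coefficient of $\xi^{n-2}$ in $y_2(\xi,j\xi)$ is $p(j)$, for one polynomial $p$ of degree at most $n-2$. By \eqref{lines}, $p(j)=\kappa_j\varphi_j(v_j)$. Lagrange interpolation gives $\sum_jp(j)/\kappa_j=0$, which is \eqref{single}. Put $\rho(y)=v$. Then $\rho\circ\iota=\mathrm{id}$.
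\end{proof}

\subsection{Undecidability of the Rules of Calculus}

\begin{proposition}\label{encode}
One can compute null $3$-chains $c_i$ over polynomial rings $R_i$ such that:
\begin{enumerate}[(i)]
\item if $H_i$ has a zero in $\Q[T]$, then $c_i$ is a combination of boundaries and thin cubes;
\item if $H_i$ has no zero in $\Q[T]$ and $i\geq30B3^B$, then $[c_i]\notin I_B(R_i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k=i+3$. Let $\Gamma\subset\A^k$ be the union of the $k$ lines which join cyclically consecutive basis vectors. Its equations are $\sum g_j=1$, and $g_jg_l=0$ for distinct indices which are not cyclically adjacent. Let $\gamma$ be the $1$-cycle formed by the $k$ edges of this polygon. Define, over $\Q[T]$,
\[
U=\{(r,v)\mid r(1-r)H_i(v)=0\},\qquad V=\Gamma\times\Gamma\times U,\qquad \zeta=\gamma\times\gamma\times(p_1-p_0),
\]
where $p_0=(0,0)$ and $p_1=(1,0)$. Take $R_i$, $Z$, $\iota$ and $\rho$ from Proposition \ref{universal}. Put $z=\iota(\zeta)$ and $c_i=\cone z$.

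Suppose that $z=\partial z'$ for a chain $z'$ in $Z$. Then $z'$ consists of thin cubes, and the cycle $c_i-z'$ bounds its cone. Once $q$ is inverted, $Z$ is a plane and such a $z'$ always exists. So the integrals over $c_i$ vanish wherever $q\neq0$, and $c_i$ is null.

(i) If $H_i(v)=0$, the three segments from $(0,0)$ through $(0,v)$ and $(1,v)$ to $(1,0)$ lie in $U$. Then $\zeta$ bounds in $V$, so $z'$ exists over $R_i$.

(ii) If $H_i$ has no zero, then $H_i(v)\neq0$ for every cube $v$, as one sees by putting $t=0$. So every cube in $V$ has $r=0$ or $r=1$ identically. Given a $2$-cycle in $V$, keep the cubes with $r=0$, put $T=0$, and take the class in the singular homology group $H_2(\Gamma(\mathbb R)^2;\Q)\cong\Q$. This defines a linear map $\deg:H_2(V)\to\Q$ with $\deg\zeta\neq0$.

The first component of each cube lies in a single line of $\Gamma$. A cycle with fewer than $k$ cubes therefore maps into $\Gamma'\times\Gamma(\mathbb R)$, where $\Gamma'$ is a contractible union of $k-1$ lines. Its degree is thus zero. The map $\rho$ does not increase the number of cubes. So $\deg\circ\rho$ kills all cycles in $Z$ with at most $30B3^B$ cubes, and does not kill $z$. Now apply Proposition \ref{surface}.
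\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $E_i=E_{c_i}$. Part (i) follows from Proposition \ref{encode}(i) and Lemma \ref{easy}. By Lemma \ref{sound}, the axioms of $\Sigma$ are true, and their sizes are bounded by some $B$. Part (ii) follows from Propositions \ref{linear} and \ref{encode}(ii).
\end{proof}

The proof applies equally to infinite sets of axioms of bounded size.

\section{Calculus Categories}\label{cats}

In this section we follow \cite{CL}: composition is in diagrammatic order and $K$ is the monoidal unit. A calculus category has a deriving transformation $\mathsf d:\oc A\otimes A\to\oc A$ and an integral transformation $\mathsf s:\oc A\to\oc A\otimes A$. Among its axioms is the Second Fundamental Theorem, $\mathsf{sd}+\oc0=1$.

We use two results of \cite{CL}. First, in an integral category with a monoidal coalgebra modality, the positive integers have inverses, given by explicit structural maps. Second, a differential category is a calculus category if it \emph{has antiderivatives}, that is, if $\mathsf K=\Delta(1\otimes\varepsilon)\mathsf d+\oc0$ is invertible.

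\subsection{From Calculus Categories to Calculus Modules}

\begin{proposition}\label{tomodule}
For each object $Y$ of a monoidal calculus category $\mathbb X$, the hom-sets
\[
X_Y(\Q[x_1,\dots,x_n])=\mathbb X(\oc(K^n),Y)
\]
form a calculus module. Its operations are precompositions with computable structural maps.
\end{proposition}
\begin{proof}
The coKleisli category is a Cartesian differential category \cite{BCS09}. In it, $K$ is a commutative $\Q$-algebra which acts bilinearly on $Y$. This gives substitution, the module structure, and commuting partial derivatives which satisfy \textbf{[M.1]} and \textbf{[M.2]}.

Under the Seely isomorphism $\oc(K^{n+1})\cong\oc(K^n)\otimes\oc K$, the derivative in the last variable is precomposition with $1\otimes\mathsf d_K$. As in \cite{CL,Lem}, we integrate over the unit: let $\int$ be precomposition with $1\otimes m_K\mathsf s_K$, where $m_K:K\to\oc K$ is part of the monoidal structure. Operations in the other variables have the form $g\otimes1$, so they commute with $\int$. The maps $m_K$ and $m_K\oc0$ substitute $1$ and $0$. Hence \textbf{[M.4]} is the equation $m_K\mathsf s_K\mathsf d_K=m_K-m_K\oc0$, which follows from the Second Fundamental Theorem.
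\end{proof}

Take $Y=\oc(K^3)$. For a $3$-chain $c$ over $\Q[x_1,\dots,x_a]$, we obtain a computable structural map
\[
\hat c=\langle[c],1_Y\rangle:\oc(K^a)\to\oc(K^3).
\]
By Proposition \ref{free}, if $[c]=0$ in $M^3(R)$, then $\hat c=0$ in every monoidal calculus category.

\subsection{From Calculus Modules to Calculus Categories}

\begin{proposition}\label{model}
The category $\CMOD$ of calculus modules is a closed monoidal calculus category with antiderivatives. In it, $\hat c=0$ if and only if $[c]=0$.
\end{proposition}
\begin{proof}
\emph{Tensor product.} The operations of a calculus module are unary and linear. So $\CMOD$ is the category of $\Q$-linear presheaves on the full subcategory of the free modules $M^N$. In particular it has negatives and biproducts. Operations in disjoint sets of variables commute, by naturality, \textbf{[M.3]} and Lemma \ref{basic}(iii). So $M^N\otimes M^{N'}=M^{N+N'}$ is a symmetric monoidal structure on this subcategory, with unit $K=M^0$, where $M^0(R)=R$. Day convolution \cite{Day} extends it to a closed structure on $\CMOD$.

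A map $X\otimes Y\to Z$ is a family of maps $X(R)\times Y(R')\to Z(R\otimes R')$ which is a morphism in each argument. By restriction to the diagonal and the last part of Lemma \ref{basic}, this is the same as a natural family of $R$-bilinear maps $X(R)\times Y(R)\to Z(R)$.

\emph{Modality.} The forgetful functor from $\CMOD$ to set-valued functors has a left adjoint, which sends the representable functor $\A^N$ to $M^N$. This left adjoint takes finite products of representables to tensor products and preserves colimits, so it is strong symmetric monoidal. The resulting comonad $\oc$ is a monoidal coalgebra modality \cite{Ben}. Maps $\oc X\to Y$ are arbitrary natural families of functions $f:X(R)\to Y(R)$, and $\oc(K^N)=M^N$.

\emph{Differentiation.} Put $\mathsf Df(x,v)=\partial_sf(x+sv)|_{s=0}$. Applying \textbf{[M.2]} to $f(x+s_1v_1+s_2v_2)$ shows that this is $R$-linear in $v$. So it defines a natural map $\mathsf d:\oc X\otimes X\to\oc X$. The constant and linear rules are immediate, the Leibniz rule follows from \textbf{[M.2]}, and the interchange rule follows from \textbf{[M.3]}. For the chain rule, write $\gamma\in X(R[s])$ as $\gamma(0)+s\beta(s)$ by Lemma \ref{basic}(ii). Applying \textbf{[M.2]} to $f(\gamma(0)+s\beta(s'))$ along $s'=s$ gives
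\[
\partial_sf(\gamma(s))|_{s=0}=\mathsf Df(\gamma(0),\gamma'(0)).
\]
The case $\gamma(s)=g(x+sv)$ is the chain rule.

\emph{Antiderivatives.} Precomposition with $\mathsf K$ sends $f$ to the map $x\mapsto\mathsf Df(x,x)+f(0)$. Its inverse sends $f$ to
\[
g(x)=f(0)+\int\frac{f(sx)-f(0)}{s}\,ds,
\]
which is defined by Lemma \ref{basic}(ii). Indeed $g(0)=f(0)$, and both composites send $f$ to $f(0)+\int\mathsf Df(sx,x)\,ds=f(x)$. So $\CMOD$ is a calculus category.

Finally, $\oc(K^n)=M^n$ identifies the module $X_Y$ of Proposition \ref{tomodule} with $Y$, naturally and $R$-linearly. By Lemma \ref{basic}, this is an isomorphism of calculus modules. For $Y=M^3$ it sends $1_Y$ to $[y]$, and so $\hat c$ to $[c]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The equation $\hat c_i=0$ holds in all monoidal calculus categories if and only if it holds in $\CMOD$, that is, if and only if $[c_i]=0$. By Lemma \ref{easy} and Proposition \ref{encode} with $B=0$, this happens if and only if $H_i$ has a zero in $\Q[T]$. Denef's theorem completes the proof.
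\end{proof}

\section{An Example}

The obstruction can be seen in a small case, with no Diophantine input.

\begin{example}
Let $R=\Q[x]$, and let $Z$ be the surface
\[
x(1-x)\,y_3=y_1y_2(1-y_1-y_2).
\]
Let $\gamma_1,\gamma_2,\gamma_3$ be the oriented edges of the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. The nine squares
\[
(y_1,y_2)=(1-x)\gamma_i(t_1)+x\gamma_j(t_2)
\]
lift to $Z$ over $R$, and their sum is a cycle $z$. For $x\neq0,1$ the surface is a plane, so $E_{\cone z}$ holds for every smooth function. On the other hand, evaluating $(y_1,y_2)$ at both $x=0$ and $x=1$ maps the cubes of $Z$ into the product of two triangles of lines, and it carries $z$ to the fundamental class of the torus. So $z$ does not bound in $Z$. By Proposition \ref{surface} with $B=0$ and Proposition \ref{model}, the structural map $\widehat{\cone z}:\oc K\to\oc(K^3)$ is nonzero in $\CMOD$. The classical proof of the identity divides by $x(1-x)$ inside the argument of $f$ and then appeals to continuity, and the axioms cannot imitate this step.
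\end{example}

\section{Conclusion}

Theorem \ref{B} limits what an integral linear logic can be. If its equality of proofs is equality in monoidal calculus categories, then no cut elimination or rewriting procedure can compute unique normal forms. Theorem \ref{A} shows that, at first order, no finite list of further equations restores decidability.

Three questions are left open. Our argument uses negatives, so it does not cover calculus categories which are only enriched in commutative monoids. We have not extended Theorem \ref{B} to arbitrary finite sets of additional higher-order axioms. Finally, we have not determined whether the set of \emph{true} equations is decidable. If it is, a complete system for it will need axiom schemes of unbounded size, or rules beyond those of equational logic.

\end{document}
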